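\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\subjclass[2020]{Primary 03C10, 12H10, 03C60. Secondary 03D15, 12L05, 14Q20.}
\keywords{difference field, ACFA, Galois stratification, quantifier elimination, elementary recursive, pseudofinite field}
\title{Elementary twisted Galois stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
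\newcommand{\acfa}{\mathrm{ACFA}}
\newcommand{\Tower}{\mathrm{TOWER}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{abstract}
In characteristic zero, quantifier elimination and the decision problem for ACFA can be carried out in fourfold exponential time. In arbitrary characteristic, a tower of exponentials of linear height suffices, and no bounded height does.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Fried and Sacerdote \cite{FS} introduced Galois stratification in order to replace Ax's decision procedure for finite fields \cite{Ax} by a primitive recursive one. Toma\v si\'c \cite{Tom} carried the method over to the theory ACFA of existentially closed difference fields. By \cite{Mac} and \cite{CH}, this theory eliminates quantifiers down to existential quantifiers over algebraic elements. The main theorem of \cite{Tom} is that the elimination, and hence the decision problem, is primitive recursive. No bound on the running time is given there.

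Write $\exp_0(n)=n$, $\exp_{k+1}(n)=2^{\exp_k(n)}$ and $\tow(k)=\exp_k(1)$. A bound is \emph{elementary} if it is dominated by some $\exp_k$. Our main result (Theorem~\ref{main}) is that, for formulae of length $n$,
\begin{quote}
quantifier elimination and the decision problem for $\acfa_0$ can be carried out in time $\exp_4(O(n))$.
\end{quote}
The output remains correct in every characteristic above an elementary bound (\ref{large-p}). The same method decides in time $\exp_3(n^{O(1)})$ whether a sentence holds in $\F_p$ for almost all $p$ (\ref{psf}). We know of no earlier elementary bound for either theory.

There is a known obstruction in positive characteristic. Benedikt and Hrushovski \cite{BH} coded higher-order logic in finite and pseudofinite fields, and derived lower bounds for the theories of these fields. We supply the corresponding upper bound (Theorems~\ref{qe-all} and~\ref{dec-all}):
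\begin{quote}
quantifier elimination and the decision problem for $\acfa$ and for each $\acfa_p$ can be carried out in time $\tow(O(n))$.
\end{quote}
Consequently these decision problems are complete for the class $\Tower$ of \cite{Sch}, and $\acfa_p$ is elementarily decidable if and only if $p=0$.

Other explicit bounds in difference algebra, such as those of Hrushovski \cite{HMM} for difference fields and of Ovchinnikov, Pogudin and Scanlon \cite{OPS} for sequence rings, concern systems of equations, that is, a single block of quantifiers. Iterating an exponential bound once for each block does not give an elementary bound.

\subsection{Strata and covers}
A Galois stratification consists of strata, covers of the strata, and a record of which lifts of the difference operator are accepted. Eliminating a quantifier involves a Galois closure, which costs an exponential. If the new covers then influence the next strata, for instance through discriminants, these exponentials pile up.

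We arrange that \emph{the strata never depend on the covers}. We replace finite covers by \emph{towers}, which are iterated fibrations in finite sets and punctured lines, and let the components of the fibres play the part of the sheets. Over $\CC$, path lifting shows that these components vary locally constantly, so a cover never forces us to subdivide its base. This is where characteristic zero is used. To handle the difference operator, we need a uniform decomposition of a family of correspondences into pieces to which the axioms of ACFA apply. We obtain one while multiplying the order of the formula by only a constant.

Several ingredients are adapted from elsewhere. Towers come from cylindrical decomposition \cite{Col}, whose complex form appears in \cite{CMXY}, and they resemble M.~Artin's good neighbourhoods. Treating finite fibres and connected fibres separately follows \cite{FS} and \cite{Tom}. The decomposition of a single correspondence by descent on dimension is found in \cite{Cohn}, \cite{HMM} and \cite{Tom}.

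\subsection{Scope of the results}
Our procedures output existential formulae with finitely many algebraic witnesses (\ref{split}). This is the kind of first-order formula that the Galois formulae of \cite{Tom} express; we do not list normal Galois covers. Parameters can be treated as free variables, so elimination needs no hypothesis on a base field.

Two questions are left open. The problem $\acfa_0$ is hard for doubly exponential time (\ref{lower}), and we do not close the gap between two and four exponentials. For fields with a power $x\mapsto x^q$ of Frobenius, we bound the cost of elimination and the exceptional characteristics, but we do not improve on \cite{Tom} as to how large $q$ must be.

\subsection{Organisation of the paper}
Section~\ref{s:prelim} collects the results we quote. Section~\ref{s:towers} introduces towers and their Galois closures, and Section~\ref{s:decomp} decomposes families of correspondences. The two are combined in Section~\ref{s:image} to eliminate one quantifier. Section~\ref{s:main} proves the main theorem, and Section~\ref{s:all} treats arbitrary characteristic. Appendix~\ref{s:lower} proves the lower bounds in the form we need.

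\section{Formulae and strata}\label{s:prelim}

\subsection{Existentially closed difference fields}
Formulae are written in the language $\{+,-,\cdot,0,1,\sigma\}$ with connectives $\lnot,\land,\lor$, and their length is the number of symbols. A \emph{ring formula} is one without $\sigma$. Running times refer to deterministic Turing machines.

\begin{fact}[\cite{Mac}, \cite{CH}]\label{acfa}
Every difference field embeds in a model of $\acfa$. In a model $(K,\sigma)$, the field $K$ is algebraically closed, $\sigma$ is an automorphism, and the following holds.
\begin{itemize}
\item[(H)] If $C\subseteq K^l$ and $D\subseteq C\times\sigma(C)$ are irreducible constructible sets and both projections of $D$ are dominant, then $(c,\sigma c)\in D$ for some $c$.
\end{itemize}
Up to elementary equivalence, the fixed fields of the models are exactly the pseudofinite fields.
\end{fact}

A \emph{complex model} is a model of $\acfa$ with underlying field $\CC$. By the theorems of L\"owenheim--Skolem and Steinitz, every model of $\acfa_0$ is elementarily equivalent to a complex model.

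\begin{definition}\label{split}
A \emph{split formula} in variables $x$, modulo a theory extending $\acfa$, is a pair of quantifier-free formulae $\tau(x,z)$, $\omega(x,z)$ such that, for every tuple $a$ in every model:
\begin{enumerate}
\item $\tau(a,z)$ has a finite non-zero number of solutions, all algebraic over the field generated by the $\sigma^ia$, $i\in\Z$;
\item $\omega(a,z)$ has the same truth value at all these solutions.
\end{enumerate}
We identify the pair with $\exists z(\tau\land\omega)$, which is equivalent to $\forall z(\tau\to\omega)$. Its negation is the split formula $(\tau,\lnot\omega)$.
\end{definition}

\subsection{Effective algebraic geometry}
\begin{definition}
Let $P$ be a finite family of integer polynomials in $N$ variables. Its \emph{size} is the maximum of $2$, its cardinality, the degrees of its members and the bit lengths of their coefficients. A \emph{$P$-stratum} is a non-empty subset of $\CC^N$ obtained by prescribing exactly which members of $P$ vanish.

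A set is \emph{$\Q$-constructible} if it is a union of $P$-strata for some $P$. Algorithms store it in this form, and its size means the size of $P$. A \emph{coordinate map} is a map each of whose components is one of the coordinate functions.
\end{definition}

\begin{fact}[\cite{Hei}, \cite{Chi}, \cite{Gri}, \cite{CG}]\label{eff}
Given a family $P$ of size $\Delta$ in at most $N$ variables, $N\geq2$, one can compute in time $\Delta^{N^{O(1)}}$:
\begin{enumerate}
\item the list of $P$-strata;
\item equations for the Zariski closures of the $\Q$-irreducible components of each stratum;
\item the image of a union of strata under a coordinate projection.
\end{enumerate}
The same holds with $\F_p,\bar\F_p$ in place of $\Q,\CC$, with an additional factor polynomial in $p$.
\end{fact}

In particular, Boolean operations and tests of emptiness or inclusion obey the same bound. We also need a cruder statement which is uniform in the characteristic.

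\begin{lemma}\label{acf}
Fix $j$. A prenex ring formula with $j$ quantifier blocks can be converted in elementary time into a quantifier-free formula equivalent to it in all algebraically closed fields. If such a sentence holds in $\CC$, it holds in all algebraically closed fields of characteristic above an elementary function of its length.
\end{lemma}
\begin{proof}
It suffices to remove one existential block. After passing to disjunctive normal form and adding inverses as new variables, the block asserts that a system $f_1=\dots=f_s=0$ is solvable. This fails exactly when $1=\sum g_if_i$ for some $g_i$ whose degrees obey an elementary bound independent of the field \cite{Kol}. That is a linear system, and its solvability is expressed by minors. For a sentence, the result is a Boolean combination of statements $m=0$ with $m$ an integer of elementary size.
\end{proof}

\subsection{Connected components}
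Connectedness and continuity refer to the classical topology of $\CC$, and irreducibility to the Zariski topology. We call a subset of a $\Q$-constructible set \emph{saturated} if it is $\Q$-constructible and a union of connected components.

\begin{remark}\label{components}
Connected components of a constructible set are path-connected, and irreducible constructible sets are connected. Thus the connected components are obtained by grouping the irreducible components into chains which meet.

For a $\Q$-constructible set, $\Aut(\CC)$ therefore permutes the connected components. The minimal non-empty saturated subsets are the unions of the orbits. They are obtained by grouping the $\Q$-irreducible components in the same way, so for a stratum they can be computed within the bound of \ref{eff}.
\end{remark}

\section{Galois towers}\label{s:towers}

\subsection{Definition and basic properties of towers}
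\begin{definition}
Let $Y$ and $X\subseteq Y\times\CC$ be $\Q$-constructible. The projection $X\to Y$ is
\begin{enumerate}
\item a \emph{finite step} of degree $k\geq1$ if, locally over $Y$, the set $X$ is the disjoint union of the graphs of $k$ continuous functions;
\item a \emph{free step} of degree $k\geq0$ if the same is true of $(Y\times\CC)\setminus X$.
\end{enumerate}
A \emph{tower} of height $h$ is a composite $X=X_h\to\dots\to X_0=Y$ of $h$ steps, so that $X\subseteq Y\times\CC^h$. Its \emph{relative dimension} is the number of free steps. For $\xi,\xi'\in X$, we write $\xi\sim\xi'$ if they lie in the same connected component of the same fibre $X_y$.
\end{definition}

Towers are preserved by composition and by base change along coordinate maps, hence also by fibre products. Our algorithms store a tower as a single stratum, with its free steps marked.

\begin{lemma}\label{tower}
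Let $X\to Y$ be a tower of relative dimension $e$.
\begin{enumerate}
\item It is a surjective Serre fibration.
\item The connected components of each fibre are its irreducible components, and all have dimension $e$.
\item The relation $\sim$ is the least saturated subset of $X\times_YX$ containing the diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it suffices to see that each step is locally trivial. This is clear for a finite step. For a free step, let $\alpha_1,\dots,\alpha_k$ describe the complement near $y_0$. Choose Lipschitz functions $\chi_i:\CC\to[0,1]$ with disjoint supports and $\chi_i(\alpha_i(y_0))=1$. For $y$ near $y_0$, the map
$$t\mapsto t+\sum_i\chi_i(t)\bigl(\alpha_i(y)-\alpha_i(y_0)\bigr)$$
differs from the identity by a contraction. It is therefore a homeomorphism of $\CC$ taking $\alpha_i(y_0)$ to $\alpha_i(y)$, and these maps trivialise the step.

For (2), we show by induction on the height that the fibres are complex submanifolds of pure dimension $e$. Restrict the functions $\alpha_i$ of a step to a fibre of the tower below it. They are continuous and algebraic, hence holomorphic off a nowhere dense algebraic subset, hence holomorphic by Riemann's extension theorem. Their graphs, and the complement of their graphs, are then submanifolds of the required dimension. A connected complex submanifold is irreducible by the identity theorem, and (2) follows from \ref{components}.

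For (3), let $(\xi_s,\xi'_s)$, $0\leq s\leq1$, be a path in $X\times_YX$ with $\xi_0\sim\xi'_0$. The paths $\xi_s$, $\xi'_s$ and a path from $\xi_0$ to $\xi'_0$ within their fibre form three sides of a square. By (1), the square can be filled over the given path in $Y$, and its fourth side shows that $\xi_1\sim\xi'_1$. So $\sim$ is a union of connected components. Each of them meets the diagonal, since $\xi\sim\xi'$ gives a path from $(\xi,\xi')$ to $(\xi,\xi)$. Thus $\sim$ is the union of the components meeting the diagonal, and this union is $\Aut(\CC)$-invariant.
\end{proof}

\subsection{Cylindrical families}
\begin{definition}
A finite family $P\subseteq\Z[w,v_1,\dots,v_l]$ is \emph{cylindrical in $v=(v_1,\dots,v_l)$} if, writing $P_{(i)}=P\cap\Z[w,v_1,\dots,v_i]$, every $P_{(i)}$-stratum is a step over a $P_{(i-1)}$-stratum for $1\leq i\leq l$.
\end{definition}

Every $P$-stratum is then a tower over a $P_{(0)}$-stratum, which we call its \emph{base}. The degrees of the steps are at most the square of the size of $P$.

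\begin{lemma}\label{cyl}
Given $P\subseteq\Z[w,v]$ of size $\delta$ in at most $N$ variables, one can compute in time $\delta^{2^{N^{O(1)}}}$ a family $\cyl_v(P)\supseteq P$ which is cylindrical in $v$, together with its strata and their free steps.
\end{lemma}
\begin{proof}
Suppose first that $v$ is a single variable. Take the coefficients in $v$ of the members of $P$. Take also the principal subresultant coefficients of all pairs chosen among the truncations of members of $P$ and the $v$-derivatives of these truncations. On a stratum $Y$ of the resulting family in $\Z[w]$, the degrees in $v$ of $p$, $\gcd(p,\partial_vp)$ and $\gcd(p,q)$ are constant for $p,q\in P$; see \cite[Chapters 4 and 5]{BPR}.

Ignore the members of $P$ which vanish identically over $Y$. Fix $w_0\in Y$ and small disjoint discs around the roots of the others at $w_0$. For $w\in Y$ near $w_0$, continuity of roots shows that the total multiplicity of $p$ in each disc is unchanged. As the number of distinct roots of $p$ is constant, $p$ has at most one root in each disc. As $\deg\gcd(p,q)$ is constant, roots of $p$ and $q$ in the same disc coincide. So, locally over $Y$, the roots form disjoint continuous graphs, along each of which the set of vanishing members of $P$ is constant.

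Hence a $P$-stratum meets $Y\times\CC$ either in the complement of the roots or, locally, in a union of some of these graphs. The vanishing of the coefficients tells us which. In both cases the number of graphs involved is locally constant on $Y$ and $\Aut(\CC)$-invariant, so it is constant on each $\Q$-irreducible component of $Y$. We add the equations of these components using \ref{eff}. All this takes time $\delta^{N^{O(1)}}$.

In general, treat $v_l,v_{l-1},\dots,v_1$ in turn. Later rounds only restrict the earlier steps to smaller bases. Each of the $l\leq N$ rounds raises the size to a power $N^{O(1)}$.
\end{proof}

\subsection{Galois closure}
\begin{definition}
A tower $Z\to X$, with $Z\subseteq X\times\CC^h$, is \emph{Galois} if some group of permutations of the last $h$ coordinates preserves $Z$ and acts transitively on the components of each fibre.
\end{definition}

Base changes and fibre products of Galois towers are Galois.

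\begin{proposition}\label{closure}
Let $Z\to X$ be a Galois tower of height $h$, and let $X\to Y$ be a tower of height $l$ with steps of degree at most $d$, where $d\geq2$. There is a Galois tower $Z^*\to Y$ with the following property.
\begin{itemize}
\item[($*$)] If $m\in Z^*$ and $\zeta\in Z$ lie over the same point of $Y$, there is a coordinate map $\rho:Z^*\to Z$ over $Y$ such that $\rho(m)\sim\zeta$ in the tower $Z\to Y$.
\end{itemize}
The height of $Z^*$ is at most $d^l(h+l)$, its size is at most $d^{O(l)}$ times that of $Z$, and its degrees do not exceed the largest degree in $Z\to Y$.
\end{proposition}
\begin{proof}
We construct a Galois tower $Z^*\to Y$ with a surjective coordinate map $\rho_0:Z^*\to Z$ over $Y$. This gives ($*$): choose $m_1$ with $\rho_0(m_1)=\zeta$ and a permutation $\gamma$ with $\gamma m\sim m_1$, and put $\rho=\rho_0\gamma$.

Suppose that $l=1$, and let $G$ be a group witnessing that $Z\to X$ is Galois. If $X\to Y$ is free, take $Z^*=Z$. Indeed, $X_y$ is path-connected, so by path lifting every component of $Z_y$ meets the fibre of $Z$ over any chosen point of $X_y$. Hence $G$ is transitive on the components of $Z_y$.

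If $X\to Y$ is finite of degree $k$, take
$$Z^*=\{(y,t_1,z_1,\dots,t_k,z_k):(y,t_i,z_i)\in Z\text{ for all }i,\ t_i\neq t_j\text{ for }i\neq j\},$$
with $\rho_0$ the projection to $(y,t_1,z_1)$. This is a tower, because $t_i$ ranges over the $k-i+1$ unused sheets and $z_i$ over a base change of $Z\to X$. Its fibre over $y$ is the disjoint union, over all orderings of $X_y$, of the products $\prod_iZ_{(y,t_i)}$. The wreath product $G\wr S_k$ is transitive on its components.

For general $l$, apply this to the steps of $X\to Y$ from the top down, and compose the surjections. In one round, the height $h$ becomes at most $d(h+1)$. The defining conditions are copied at most $d$ times with renamed variables, and fewer than $d^2$ conditions $t_i\neq t_j$ are added. The bounds follow.
\end{proof}

\section{Direct decomposition in families}\label{s:decomp}

\subsection{Presentations}
\begin{notation}
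For a tuple of variables $x$, let $x^{[r]}=(x^{(i)})_{|i|\leq r}$ consist of $2r+1$ copies of $x$. These variables stand for $\nabla_ra=(\sigma^ia)_{|i|\leq r}$. A prime on a tuple of variables denotes a fresh copy. We reorder coordinates when convenient.
\end{notation}

\begin{definition}
A \emph{presentation} in variables $u$ is a pair of finite families $P\subseteq\Z[u]$ and $Q\subseteq\Z[u,u']$ with $Q\supseteq P(u)\cup P(u')$. Its size is that of $Q$. A \emph{direct stratum} is a pair $(X,S)$ consisting of a $P$-stratum $X$ and a $Q$-stratum $S\subseteq X\times X$.
\end{definition}

For $\sigma\in\Aut(\CC)$, the points $c$ and $\sigma c$ lie in the same $P$-stratum. So there is exactly one direct stratum $(X,S)$ with $(c,\sigma c)\in S$, which we call the direct stratum of $c$.

\subsection{Decomposition into pieces}
\begin{proposition}\label{decomp}
Let $(P,Q)$ be a presentation of size $\delta$ in $(u,v)$, where $u=x^{[r]}$ and $v$ has length $l$. Put $R=r+3l+2$ and $w=x^{[R]}$, so that $u$ is a subtuple of $w$, and let $N\geq\max(2,|w|+l)$.

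In time $\delta^{2^{N^{O(1)}}}$, one can compute a presentation $(P',Q')$ in $w$ and finitely many \emph{pieces} $(Y,T,U,V)$. In each piece, $(Y,T)$ is a direct stratum of $(P',Q')$, and $U\subseteq Y\times\CC^l$ and $V\subseteq T\times\CC^{2l}$ are towers over $Y$ and $T$. They have the following properties.
\begin{enumerate}
\item We have $V\subseteq U\times U$, and there is a direct stratum $(X,S)$ of $(P,Q)$ such that $U$ projects into $X$ and $V$ into $S$.
\item Let $e$ and $f$ be the relative dimensions of $U$ and $V$. For $(w,w')\in T$, the non-empty fibres of both projections $V_{(w,w')}\to U_w$ and $V_{(w,w')}\to U_{w'}$ have dimension at most $f-e$.
\item For all $\sigma\in\Aut(\CC)$, $a\in\CC^{|x|}$ and $b\in\CC^l$, the point $(\nabla_Ra,b,\sigma\nabla_Ra,\sigma b)$ lies in $V$ for some piece.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w_t=x^{[r+t]}$. Let $w_t^{\pm}=(x^{(i\pm1)})_{|i|\leq r+t}$ be its two shifts, which are subtuples of $w_{t+1}$. Starting from $P_0=\cyl_v(P)$ and $Q_{-1}=Q$, define increasing presentations $(P_t,Q_t)$ in $(w_t,v)$, for $0\leq t\leq3l+2$, by
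\begin{align*}
\hat Q_t&=\cyl_{(v',v)}\bigl(Q_{t-1}\cup P_t(w_t,v)\cup P_t(w'_t,v')\bigr),\\
Q_t&=\cyl_{(v,v')}(\hat Q_t),\\
P_{t+1}&=\cyl_v\bigl(P_t\cup\{q(w_t,w_t^+,v):q\in Q_t\cap\Z[w_t,w_t',v]\}\\
&\hspace{5.3em}\cup\{q(w_t^-,w_t,v):q\in Q_t\cap\Z[w_t,w_t',v']\}\bigr).
\end{align*}
Put $P'=P_{3l+2}\cap\Z[w]$ and $Q'=Q_{3l+2}\cap\Z[w,w']$.

Let $(U_t,V_t)$ be a direct stratum of $(P_t,Q_t)$, and let $\hat V_t$ be the $\hat Q_t$-stratum containing $V_t$. All three are towers over their bases. In $V_t$ the coordinates $v$ come first, and in $\hat V_t$ the coordinates $v'$ come first. Let $e$ be the relative dimension of $U_t$. Call $(U_t,V_t)$ \emph{balanced} if $V_t$ and $\hat V_t$ have the same relative dimension $f$, and each has exactly $e$ free steps among its first $l$.

The pieces are the base changes of balanced strata to those direct strata $(Y,T)$ of $(P',Q')$ which project into their bases. We have applied \ref{cyl} $O(l)$ times, which gives the time bound. Property (1) is immediate. For (2), the fibres of the first projection are fibres of the last $l$ steps of $V_t$. The fibres of the second are contained in fibres of the last $l$ steps of $\hat V_t$. In both cases $f-e$ of these steps are free.

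To prove (3), put $a_t=\nabla_{r+t}a$ and let $(U_t,V_t)$ be the direct stratum of $(a_t,b)$. Let $E_t$ be the fibre of $U_t$ over $a_t$, and let $F_t$ and $\hat F_t$ be the fibres of $V_t$ and $\hat V_t$ over $(a_t,\sigma a_t)$. Since the families increase,
$$E_{t+1}\subseteq E_t\subseteq\CC^l,\qquad F_t\subseteq\hat F_t\subseteq F_{t-1}\subseteq\CC^{2l}.$$
These sets are non-empty, so $\dim E_t$ drops at most $l$ times and $\dim F_t$ at most $2l$ times. Hence there is $t$ with $1\leq t\leq3l+1$ such that
$$\dim E_{t+1}=\dim E_t,\qquad\dim F_t=\dim\hat F_t=\dim F_{t-1}.$$

Let $A$ be the projection of $F_t$ to the coordinates $v$. By cylindricity, $A$ is the set of points at which the polynomials $q(a_t,\sigma a_t,\cdot)$, for $q\in Q_t\cap\Z[w_t,w'_t,v]$, have the same vanishing pattern as at $b$. The definitions of $Q_t$ and $P_{t+1}$ give
$$E_{t+1}\subseteq A\subseteq E_t.$$
Let $B$ be the projection of $\hat F_t$ to the coordinates $v'$. It is the set of points at which the $q(a_t,\sigma a_t,\cdot)$, for $q\in\hat Q_t\cap\Z[w_t,w'_t,v']$, have the same pattern as at $\sigma b$. Thus $\sigma^{-1}(B)$ is the set of points at which the $q(\sigma^{-1}a_t,a_t,\cdot)$ have the same pattern as at $b$, and
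$$E_{t+1}\subseteq\sigma^{-1}(B)\subseteq E_t.$$
It follows that $\dim A=\dim B=\dim E_t$, so $(U_t,V_t)$ is balanced. The direct stratum of $\nabla_Ra$ projects into its bases, since $P'$ and $Q'$ contain the polynomials defining them. This gives the required piece.
\end{proof}

\section{The direct image theorem}\label{s:image}

\subsection{Tower stratifications}
\begin{definition}
A \emph{tower stratification} $\cA=\langle P,Q,Z_X,W_S\rangle$ of radius $r$ in variables $x$ consists of
\begin{enumerate}
\item a presentation $(P,Q)$ in $x^{[r]}$;
\item a Galois tower $Z_X\to X$ for each $P$-stratum $X$;
\item for each direct stratum $(X,S)$, a saturated subset $W_S$ of the preimage $Z_S$ of $S$ in $Z_X\times Z_X$.
\end{enumerate}
It \emph{represents} a formula $\varphi(x)$ if, in every complex model, for every tuple $a$ and \emph{every} $m\in Z_X$ over $\nabla_ra$,
$$\varphi(a)\iff(m,\sigma m)\in W_S,$$
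where $(X,S)$ is the direct stratum of $\nabla_ra$.
\end{definition}

The sets $W_S$ take the place of the conjugacy domains of \cite{Tom}.

\begin{remark}\label{boolean}
If $\cA$ represents $\varphi$, replacing each $W_S$ by $Z_S\setminus W_S$ represents $\lnot\varphi$.

A quantifier-free formula of length $n$ is represented with radius $n$. Take for $P$ the polynomials occurring in it, so that $P$ has size $O(n)$. Put $Q=P(u)\cup P(u')$ and $Z_X=X$, and let $W_S$ be $S$ or $\emptyset$ according to the truth value on $X$.
\end{remark}

\subsection{Eliminating one quantifier}
\begin{theorem}\label{image}
Let $y$ be a single variable. If $\varphi(x,y)$ is represented by a tower stratification $\cA$ of radius $r$, then $\exists y\,\varphi(x,y)$ is represented by a tower stratification $\cA'$ of radius $7r+5$. The presentation of $\cA'$ depends only on the presentation of $\cA$.
\end{theorem}
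\begin{proof}
Write $u=x^{[r]}$, $v=y^{[r]}$ and $l=2r+1$. Add to $Q$ the \emph{shift polynomials}
$$(y^{(i)})'-y^{(i+1)},\qquad-r\leq i<r.$$
Restrict the sets $W_S$ to the finer strata, and make them empty wherever a shift polynomial is non-zero. The result still represents $\varphi$. Now apply \ref{decomp}, obtaining $(P',Q')$ with $R=7r+5$ and a set of pieces.

\emph{Construction.} For a piece $\pi=(Y,T,U,V)$ projecting into $(X,S)$, put $\tilde U_\pi=U\times_XZ_X$, and let $\tilde V_\pi$ be the preimage of $V$ in $\tilde U_\pi\times\tilde U_\pi$. Then $\tilde U_\pi\to U$ is a Galois tower, and $\tilde U_\pi\to Y$ and $\tilde V_\pi\to T$ are towers. The preimage $W_\pi\subseteq\tilde V_\pi$ of $W_S$ is saturated. Below, $\sim$ refers to $\tilde U_\pi\to Y$.

For a $P'$-stratum $Y$, apply \ref{closure} to $\tilde U_\pi\to U\to Y$ for each piece $\pi$ over $Y$. Let $Z'_Y$ be the fibre product over $Y$ of the resulting towers. It is Galois, and it satisfies ($*$) with respect to each of these $\tilde U_\pi$.

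For a direct stratum $(Y,T)$, let $W'_T$ be the set of $(m,m')\in Z'_T$ for which there exist a piece $\pi$ over $(Y,T)$, a coordinate map $\rho:Z'_Y\to\tilde U_\pi$ over $Y$, and points $\zeta,\zeta'$ such that
\begin{equation}\label{colour}
(\zeta,\zeta')\in W_\pi,\qquad\rho(m)\sim\zeta,\qquad\rho(m')\sim\zeta'.\tag{\dag}
\end{equation}

\emph{The set $W'_T$ is saturated.} There are finitely many choices of $\pi$ and $\rho$, so it is $\Q$-constructible by \ref{tower}(3) and Chevalley's theorem. Let $(m_s,m'_s)$ be a path in $Z'_T$ whose initial point satisfies \eqref{colour}. Lift its image in $T$ to a path $(\zeta_s,\zeta'_s)$ in $\tilde V_\pi$ starting at $(\zeta,\zeta')$. This path stays in $W_\pi$. The paths $(\rho(m_s),\zeta_s)$ and $(\rho(m'_s),\zeta'_s)$ in $\tilde U_\pi\times_Y\tilde U_\pi$ stay in $\sim$ by \ref{tower}(3). So \eqref{colour} holds along the whole path.

Thus $\cA'=\langle P',Q',Z'_Y,W'_T\rangle$ is a tower stratification. Fix a complex model, a tuple $a$, the direct stratum $(Y,T)$ of $w=\nabla_Ra$, and a point $m\in Z'_Y$ over $w$. Note that $\sigma$ commutes with coordinate maps and preserves $\Q$-constructible sets, including $\sim$.

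\emph{Suppose that $\varphi(a,b)$ holds for some $b$.} By \ref{decomp}(3), the point $(w,\nabla_rb,\sigma w,\sigma\nabla_rb)$ lies in $V$ for some piece $\pi$, necessarily over $(Y,T)$. Choose $\zeta\in\tilde U_\pi$ over $(w,\nabla_rb)$. Since $\cA$ represents $\varphi$, we have $(\zeta,\sigma\zeta)\in W_\pi$. By ($*$), there is $\rho$ with $\rho(m)\sim\zeta$, and applying $\sigma$ gives $\rho(\sigma m)\sim\sigma\zeta$. Hence $(m,\sigma m)\in W'_T$.

\emph{Suppose that $(m,\sigma m)\in W'_T$}, with witnesses $\pi,\rho,\zeta,\zeta'$. Let $C$ be the component of $(\tilde U_\pi)_w$ containing $\rho(m)$. By \ref{tower}(2), $C$ is irreducible and $\sigma(C)$ is the component of $(\tilde U_\pi)_{\sigma w}$ containing $\rho(\sigma m)$. So $(\zeta,\zeta')\in C\times\sigma(C)$. Let $D$ be the component of $(\tilde V_\pi)_{(w,\sigma w)}$ containing $(\zeta,\zeta')$. It is irreducible, and by connectedness
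$$D\subseteq(C\times\sigma(C))\cap W_\pi.$$
Let $e$, $f$ and $g$ be the relative dimensions of $U$, $V$ and $Z_X$. Then $\dim C=e+g$ and $\dim D=f+2g$. By \ref{decomp}(2), the fibres of both projections of $D$ have dimension at most $f-e+g$. Their images therefore have dimension at least $e+g$, so both projections are dominant.

By (H), there is $\xi=(w,v,z)\in C$ with $(\xi,\sigma\xi)\in D\subseteq W_\pi$. Since $W_S$ is non-empty, the shift polynomials vanish on $S$, and so $v=\nabla_rb$ for some $b$. The point $m_0=(\nabla_ra,\nabla_rb,z)$ of $Z_X$ satisfies $(m_0,\sigma m_0)\in W_S$. Hence $\varphi(a,b)$ holds.
\end{proof}

\subsection{The cost of one elimination}
We say that $\cA$ is \emph{bounded by $(\delta,\mu,\Delta)$}, where $\delta\leq\mu\leq\Delta$, if its presentation has size at most $\delta$, its towers have size, degrees and number of coordinates at most $\mu$, and its sets $W_S$ have size at most $\Delta$.

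\begin{lemma}\label{cost}
In Theorem~\ref{image}, suppose that $\cA$ is bounded by $(\delta,\mu,\Delta)$, and put $N=(|x|+1)(14r+11)$. Then $\cA'$ is bounded by
$$\delta'=\delta^{2^{N^{O(1)}}},\qquad\mu'=\mu\cdot(\delta')^{O(N)},\qquad\Delta'=\Delta^{(\mu')^{O(1)}},$$
and it can be computed in time $\Delta'$.
\end{lemma}
\begin{proof}
By \ref{decomp}, we may choose $\delta'$ to bound the size of $(P',Q')$ as well as the number, sizes and degrees of the pieces. Proposition~\ref{closure}, with $d=\delta'$ and $l\leq N$, then gives $\mu'$.

To write down the towers, we need the exact degree of each finite step of a tower $U\to Y$. It is the largest $k\leq\delta'$ such that $U$ has $k$ points which agree before that step and are pairwise different at it. This is found by emptiness tests in at most $N\delta'$ variables.

The relations $\sim$ are computed by \ref{tower}(3) and \ref{components}. For each piece there are at most $(\mu')^{\mu'}$ coordinate maps between the relevant ambient spaces, and inclusion tests select those over $Y$ which take $Z'_Y$ into $\tilde U_\pi$. For each of them, \eqref{colour} is a single projection, and $W'_T$ is the union of the results. These are calls to \ref{eff} in $O(\mu')$ variables, nested to a bounded depth, which gives $\Delta'$.
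\end{proof}

The point of this lemma is that $\delta'$ does not depend on $\mu$ or $\Delta$, and $\mu'$ does not depend on $\Delta$.

\section{Elementary quantifier elimination}\label{s:main}

\subsection{Difference fields of characteristic zero}
\begin{theorem}\label{main}
Given a formula $\varphi(x)$ of length $n$, one can compute in time $\exp_4(O(n))$ a split formula equivalent to it modulo $\acfa_0$. If $\varphi$ is a sentence, one can decide within the same bound whether $\acfa_0\vdash\varphi$.
\end{theorem}
\begin{proof}
Put $\varphi$ in prenex form, with at most $n$ variables. By \ref{boolean} and at most $n$ applications of \ref{image}, we obtain a tower stratification $\cA$ representing $\varphi$. The radius starts at $n$ and follows the rule $r\mapsto7r+5$, so $N\leq2^{O(n)}$ throughout. Iterating the three bounds of \ref{cost}, one after the other, gives
\begin{align*}
\delta&\leq O(n)^{2^{nN^{O(1)}}}\leq\exp_3(O(n)),\\
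\mu&\leq\exp_3(O(n))^{O(nN)}\leq\exp_3(O(n)),\\
\Delta&\leq2^{\exp_3(O(n))^{O(n)}}\leq\exp_4(O(n)).
\end{align*}
The last line also bounds the total time, including the complementations.

Let $r$ be the radius of $\cA$, and let $d$ and $h$ bound the degrees and heights of its towers. Let $Z^\circ_X\subseteq Z_X$ be the subset on which the coordinate of every free step belongs to $\{0,1,\dots,d\}$. A free step excludes at most $d$ values, so each fibre of $Z_X^\circ\to X$ has between $1$ and $(d+1)^h$ points. Pad all towers to height $h$ with coordinates equal to zero. Writing $\bar x=(x,\sigma x,\dots,\sigma^{2r}x)=\nabla_r\sigma^rx$, put
$$\tau(x,z):\ \bigvee_X(\bar x,z)\in Z_X^\circ,\qquad\omega(x,z):\ \bigvee_S(\bar x,z,\sigma\bar x,\sigma z)\in W_S.$$
As $\tau$ is a ring formula in $(\bar x,z)$ with finitely many solutions, they are algebraic over the field generated by $\bar x$. In a complex model, at each solution of $\tau(a,z)$, the formula $\omega(a,z)$ is equivalent to $\varphi(\sigma^ra)$. This is equivalent to $\varphi(a)$, because $\sigma$ is an automorphism of the model. These equivalences and the bounds on the number of solutions are first-order, so they hold in all models of $\acfa_0$.

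If $\varphi$ is a sentence, there is one tower and one set $W$, and $Z^\circ$ is a finite set of algebraic points. Every automorphism of $\bar\Q$ extends to a model. So the pairs $(c,\sigma c)$ with $c\in Z^\circ$ which occur in models are exactly the pairs of Galois conjugates. Thus $\acfa_0\vdash\varphi$ if and only if $C\times C\subseteq W$ for every $\Q$-irreducible component $C$ of $Z^\circ$. By \ref{eff}, this is tested in time $\Delta^{\mu^{O(1)}}$.
\end{proof}

\subsection{Pseudofinite fields}
When all variables range over the fixed field, the radius need not grow, and we save one exponential.

\begin{theorem}\label{psf}
One can decide in time $\exp_3(n^{O(1)})$ whether a ring sentence of length $n$ holds in all pseudofinite fields of characteristic zero or, equivalently \cite{Ax}, in $\F_p$ for all but finitely many $p$.
\end{theorem}
\begin{proof}
By \ref{acfa}, we may evaluate ring formulae in the fixed fields of complex models. Use tower stratifications of radius $0$, and require them to represent a formula only at tuples fixed by $\sigma$.

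In place of \ref{decomp}, take $P_0=\cyl_v(P\cup\{q(u,v,u,v):q\in Q\})$ and $P'=P_0\cap\Z[u]$. Let $Q'$ consist of $P'(u)$, $P'(u')$ and the coordinates of $u-u'$. For each $P_0$-stratum $U$ with base $Y$, form a piece by taking for $T$ and $V$ the diagonals of $Y$ and $U$. Properties (1) and (2) of \ref{decomp} hold with $f=e$, and (3) holds for fixed $a$ and $b$, with $R=0$.

The proof of \ref{image} now applies. The witness $b$ which it constructs is fixed by $\sigma$, since $V$ is a diagonal. The bounds of \ref{cost} hold with $N=O(n)$. Therefore $\delta,\mu\leq\exp_2(n^{O(1)})$ and $\Delta\leq\exp_3(n^{O(1)})$ throughout, and we finish as in \ref{main}.
\end{proof}

\section{Arbitrary characteristic}\label{s:all}

\subsection{One block of quantifiers}
By naming iterates of $\sigma$, inverting inequations and multiplying out disjunctions, an existential formula can be brought in elementary time to the form
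\begin{equation}\label{direct}
\exists y\ \ (y,\sigma y)\in X(x).\tag{\ddag}
\end{equation}
Here $y$ has some length $l$, and $X(x)$ is a closed subset of affine $2l$-space given by equations of some degree at most $d$, whose coefficients are difference polynomials in $x$. We make the computation of the classical decomposition of $X(x)$ into the witness of a split formula.

\begin{proposition}\label{block}
An existential formula can be converted in elementary time into a split formula equivalent to it modulo $\acfa$.
\end{proposition}
\begin{proof}
Consider \eqref{direct} at a tuple $a$ in a model $(K,\sigma)$. For an irreducible closed set $C\subseteq K^{2l}$, put
$$A_C=\overline{\pr_1C},\qquad B_C=\sigma^{-1}(\overline{\pr_2C}),\qquad C^\flat=C\cap(B_C\times\sigma(A_C)),$$
where bars denote Zariski closures. Every point $(b,\sigma b)$ of $C$ lies in $C^\flat$. If $C^\flat=C$, then $A_C=B_C$, and (H) shows that $C$ has such a point.

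Let $X_0=X(a)$, and let $X_{t+1}$ be the union of the $C^\flat$ over the irreducible components $C$ of $X_t$. All $X_t$ have the same points of the form $(b,\sigma b)$. If there are none, the dimension drops at every stage. Thus \eqref{direct} holds at $a$ if and only if $X_{2l+1}\neq\emptyset$.

Let the degree of a closed set be the sum of the degrees of its components. By \cite{Hei}, degree is submultiplicative under products and intersections, it does not increase under closures of projections, and $\deg X_0\leq d^{2l}$. Hence $\deg X_{t+1}\leq(\deg X_t)^3$, and the sets $X_t$, $C$, $A_C$, $B_C$ arising up to stage $2l+1$ have degree at most $D=d^{2l\cdot3^{2l+1}}$. Again by \cite{Hei}, a closed set of degree at most $D$ is cut out by polynomials of degree at most $D$.

For a set cut out in degree at most $D$, define its \emph{code} to be the square reduced echelon matrix whose rows span the polynomials of degree at most $D$ vanishing on it. The code is unique and commutes with $\sigma$. A \emph{transcript} for $a$ consists, for each $t\leq2l$, of a list of $D$ triples coding $(C,A_C,B_C)$, where $C$ runs through all components of $X_t$, with repetitions allowed. If $X_t$ is empty, all entries code the empty set.

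There is a finite non-zero number of transcripts. Their entries lie in the algebraic closure of the field generated by the $\sigma^ia$, $i\in\Z$, since all the sets are defined over it.

Each of the following is expressed by a ring formula of elementary length with a bounded number of quantifier blocks.
\begin{enumerate}
\item A matrix is a code: it is in reduced echelon form, and every polynomial of degree at most $D$ vanishing on its zero set lies in its row space.
\item A coded set is irreducible: it is non-empty, and whenever a product of two polynomials of degree at most $D^{2l}$ vanishes on it, so does one factor. This suffices because the set has degree at most $D^{2l}$.
\item A coded set is the closure of a projection of a given set of degree at most $D$: the same polynomials of degree at most $D$ vanish on it and on the projection.
\item A list of irreducible sets enumerates the components of $X_t$: their union is $X_t$, and none is properly contained in another. Here $X_t$ is described by the original equations if $t=0$, and by the preceding list otherwise.
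\end{enumerate}
The sets $\sigma(A_C)$ and $\sigma(B_C)=\overline{\pr_2C}$ are described by applying $\sigma$ to the codes. Therefore `$z$ is a transcript for $x$' and `the set $X_{2l+1}$ described by $z$ is non-empty' are ring formulae in $z$, $\sigma z$ and the coefficients of $X(x)$, with a bounded number of blocks. They can be written down in elementary time. Lemma~\ref{acf} turns them into the required $\tau$ and $\omega$.
\end{proof}

\begin{theorem}\label{qe-all}
There is a constant $c$ such that a prenex formula of length $n$ with $j$ quantifier blocks can be converted in time $\exp_{c(j+1)}(n)$ into a split formula equivalent to it modulo $\acfa$. For an arbitrary formula of length $n$, time $\tow(O(n))$ suffices.
\end{theorem}
\begin{proof}
Split formulae are existential and closed under negation. So each block, starting with the innermost, is removed by one application of \ref{block}.
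\end{proof}

\subsection{Sentences}
\begin{lemma}\label{consistent}
Let $\psi$ be an existential sentence of length $n$.
\begin{enumerate}
\item For $p$ zero or prime, the consistency of $\psi$ with $\acfa_p$ can be decided in time elementary in $n+p$.
\item If $\psi$ is inconsistent with $\acfa_0$, it is inconsistent with $\acfa_p$ for all $p$ above an elementary function of $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi$ in the form \eqref{direct}, and let $k$ be the prime field. Define $X_t$ as in \ref{block}, but with $k$-irreducible components. Sets defined over $k$ are preserved by $\sigma$, so now $A_C=\overline{\pr_1C}$, $B_C=\overline{\pr_2C}$ and $C^\flat=C\cap(B_C\times A_C)$. By \ref{eff}, the $2l+1$ rounds take elementary time.

If $X_{2l+1}$ is empty, $\psi$ is inconsistent. Otherwise $C^\flat=C$ for some component $C$, whence $A_C=B_C$. A generic point $(b,b')$ of $C$ over $k$ then gives an isomorphism $k(b)\to k(b')$ taking $b$ to $b'$. It extends to an automorphism of the algebraic closure of $k(b,b')$, and thence to a model satisfying $\psi$. This proves (1).

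For (2), take integer equations for the sets computed over $\Q$. The statements
$$X_t\subseteq\bigcup C,\qquad C\subseteq A_C\times B_C,\qquad C\cap(B_C\times A_C)\subseteq X_{t+1},\qquad X_{2l+1}=\emptyset$$
form a universal ring sentence of elementary length which is true in $\CC$. By \ref{acf}, it is true in all characteristics above an elementary bound. In a model where it is true, a point $(b,\sigma b)\in X_t$ lies in some $A_C\times B_C$. It then lies in $B_C\times A_C$, since $\sigma$ preserves both sets, and so in $X_{t+1}$. Hence $\psi$ fails.
\end{proof}

Following \cite{Sch}, $\Tower$ is the class of problems decidable in time $\tow(E(n))$ for some elementary $E$, and completeness refers to elementary reductions.

\begin{theorem}\label{dec-all}
The theory $\acfa$, and the theory $\acfa_p$ for each fixed prime $p$, are decidable in time $\tow(O(n))$. They are $\Tower$-complete.
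\end{theorem}
\begin{proof}
Use \ref{qe-all} to convert the negation of the given sentence into an existential sentence $\psi$. For $\acfa_p$, apply \ref{consistent}(1). For $\acfa$, test $\psi$ in characteristic zero and in each characteristic up to the bound of \ref{consistent}(2). Hardness is \ref{lower}(1).
\end{proof}

\subsection{Large characteristic and fields with Frobenius}
\begin{corollary}\label{large-p}
There is an elementary function $E$ such that, for every prime $p>E(n)$, the output of Theorem~\ref{main} is a split formula equivalent to $\varphi$ modulo $\acfa_p$.
\end{corollary}
\begin{proof}
Let $\varphi_0$ be the matrix of the prenex form of $\varphi$, and let $\varphi_{i+1}=\mathsf Q_iy_i\,\varphi_i$ restore its quantifiers one at a time. The proof of \ref{main} gives a split formula $\psi_i$ for each $\varphi_i$. Let $\chi$ be the conjunction of the universal closures of
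$$\varphi_0\leftrightarrow\psi_0,\qquad\psi_{i+1}\leftrightarrow\mathsf Q_iy_i\,\psi_i,$$
and of the statement that the final $\tau$ has between $1$ and $(d+1)^h$ solutions, on which $\omega$ is constant.

Then $\acfa_0\vdash\chi$, and $\chi$ has a prenex form of elementary length with a bounded number of blocks. By \ref{qe-all}, $\lnot\chi$ is equivalent modulo $\acfa$ to an existential sentence of elementary length. By \ref{consistent}(2), $\acfa_p\vdash\chi$ for all $p$ above an elementary bound. The solutions of $\tau$ are algebraic for the same reason as in \ref{main}.
\end{proof}

Hrushovski \cite{HFr} proved that a sentence follows from $\acfa$ if and only if it holds in $K_q=(\bar\F_q,x\mapsto x^q)$ for all sufficiently large prime powers $q$. Our results therefore have the following consequence.

\begin{corollary}
Let $\varphi$ be a formula of length $n$. The formula computed in time $\tow(O(n))$ by \ref{qe-all} is equivalent to $\varphi$ in all but finitely many $K_q$. The formula computed in time $\exp_4(O(n))$ by \ref{main} is equivalent to $\varphi$ in all but finitely many $K_q$ of characteristic greater than $E(n)$.
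\end{corollary}

\appendix
\section{Lower bounds}\label{s:lower}

The non-elementary behaviour in part (1) below, and the idea of obtaining it by coding iterated power sets in finite fields, are due to Benedikt and Hrushovski \cite{BH}. Part (2) combines the independence property of pseudofinite fields \cite{Dur} with the abbreviation device used in \cite{FR}. We include the proofs for completeness and make no claim of novelty for them.

\begin{proposition}\label{lower}
\begin{enumerate}
\item The theories $\acfa_p$, for $p$ prime, and $\acfa$ are $\Tower$-hard.
\item The theory $\acfa_0$ is hard for time $\exp_2(n^{O(1)})$ under polynomial-time reductions.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a machine which halts on all inputs. Trakhtenbrot's construction \cite[Chapter~9]{Lib} turns an input $s$, in polynomial time, into a sentence $\theta_s$ about binary relations. If the machine rejects, $\theta_s$ has no finite model. If it accepts, $\theta_s$ has a model of size linear in the running time and $|s|$. Let $L$ be an upper bound for this size.

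Suppose we have ring formulae $\alpha(x;t)$ and $\beta(x;c)$, with tuples of parameters $t$ and $c$, and infinitely many finite fields in which
\begin{enumerate}
\item[(a)] some instance of $\alpha$ defines a set $A$ of exactly $L$ elements;
\item[(b)] every subset of any set of at most $L^2$ elements is cut out by an instance of $\beta$.
\end{enumerate}
Let $\chi_s$ assert the existence of $t$, $c$, $e$ and $(c_R)$ such that $\{x:\alpha(x;t)\land\beta(x;c)\}$, with each relation $R(x,y)$ interpreted by $\beta(x+ey;c_R)$, is a non-empty model of $\theta_s$.

If the machine rejects, $\chi_s$ fails in every finite field, hence in every pseudofinite field \cite{Ax}. If it accepts, $\chi_s$ holds in all large fields of our family, because $x+ey$ is injective on $A^2$ for all but at most $L^4$ values of $e$. It then holds in a non-principal ultraproduct of these fields. Let $p$ be the characteristic of this ultraproduct. By \ref{acfa}, the machine rejects if and only if $\acfa_p$ proves that the fixed field satisfies $\lnot\chi_s$. It remains to find short formulae $\alpha$ and $\beta$.

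For (1), use large finite fields of characteristic $p$, with trace $\Tr$ to $\F_p$. The condition $\Tr(x)=0$ is expressed by $\exists y\,(x=y^p-y)$, and the form $\Tr(xy)$ is non-degenerate. For distinct $x_1,\dots,x_m$, the rational functions $1/(t+x_i)$ are linearly independent. So in a field large enough in terms of $m$, their values at some $t$ are $\F_p$-linearly independent. Hence the formula $\Tr(c/(t+x))=0$, with parameters $c,t$, satisfies (b).

Moreover, $x$ lies in the $\F_p$-span of a set $A$ if and only if
$$\forall c\,\bigl((\forall a\in A\ \Tr(ac)=0)\to\Tr(xc)=0\bigr).$$
Put $A_0=\{1\}$ and $A_{k+1}=\{1/(t_k+x):x\in\operatorname{span}A_k\}$. The definition of $A_{k+1}$ mentions $A_k$ once, so $A_k$ is defined by a formula of length $O(k)$. For suitable parameters $|A_{k+1}|=p^{|A_k|}$, which gives (a) with $L\geq\tow(k)$. This proves hardness of $\acfa_p$, and $\acfa_2$ reduces to $\acfa$ by adding the hypothesis $1+1=0$.

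For (2), put $L=2^{2^k}$ and use the fields $\F_\ell$ for large primes $\ell\equiv1\pmod L$. By Weil's bound for character sums, `$x+c$ is a square' satisfies (b). Let $\gamma_0(x,y)$ be $y=x^2$, and let $\gamma_{i+1}(x,y)$ be
$$\exists z\,\forall u\,\forall v\,\bigl(((u=x\land v=z)\lor(u=z\land v=y))\to\gamma_i(u,v)\bigr).$$
Then $\gamma_k(x,1)$ has length $O(k)$ and expresses $x^L=1$, which gives (a).
\end{proof}

\end{document}
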